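# A short proof of Welch's theorem on models constructed from closed unbounded classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Welch proved that if $O^k$ exists, then the models $L[P]$, for $P$ a closed unbounded subclass of a certain definable class, all have the same reals and the same theory. We give a short proof that needs neither class forcing nor the theory of iterated Prikry forcing. It rests on one observation: ultrafilter quantifiers on different measurable cardinals commute, so their common fixed points form a complete Boolean algebra.

## 1. Introduction

We work in ZFC. Classes are definable with parameters, "club" means closed and unbounded, and elementary equivalence of proper classes is a scheme. For a class $A$ of ordinals, $A'$ is the class of its limit points.

The mouse $O^k$ is the least sound active mouse whose top critical point is a limit of measurable cardinals. Iterating its top measure through the ordinals leaves behind an inner model $W=L[E]$ of ZFC. Let $I$ be the class of critical points of this iteration. We need only the following standard facts (see [15] for the background).

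- $I$ is definable, closed, and unbounded below every uncountable cardinal.
- In $W$, each member of $I$ is an inaccessible limit of measurable cardinals.
- Set forcing does not change $O^k$, and hence does not change $W$.

**Theorem 1** (Welch [14, Theorem 1.1]). *Suppose $O^k$ exists. There is a definable class $C$ of ordinals, club below every uncountable cardinal, such that for all club classes $P,Q\subseteq C$,*
$$\mathbb R^{L[P]}=\mathbb R^{L[Q]}\qquad\text{and}\qquad (L[P],\in,P)\equiv(L[Q],\in,Q).$$
*The common theory is invariant under set forcing.*

Welch takes $C=I$. We prove the theorem for the larger class of all limits of measurable cardinals of $W$.

### Previous proofs

Welch iterates $W$ so that the $\omega$-blocks of $P$ become Prikry sequences for the measurable cardinals of the iterate. He then uses three further tools:

1. Fuchs's characterization [5] of the generic sequences for a discrete version of Magidor's iterated Prikry forcing [8]. This is the main theorem of a 37-page paper, and is quoted without proof.
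2. The Prikry property and the chain condition for that forcing.
3. A version of the forcing whose conditions are proper classes, defined over a direct limit model taller than the ordinals, with embeddings lifted to its set-sized approximations.

Friedman, Gitman and Müller [4] extended this analysis to nested clubs. Henney-Turner and Welch [6] extended it to classes of regular cardinals, using Ben-Neria's genericity criterion [1]. Both papers also use forcing with class-sized conditions.

### What is new

We keep Welch's iteration and remove all three tools.

The forcing is replaced by an algebra of sets (Lemma 2), and genericity is proved directly (Lemmas 6 and 7). The class $P$ is handled by reflecting to a single ordinal $\theta$. The result is an explicit rule, evaluated in $W$ and independent of $P$:

> A sentence holds in $L_\theta[P]$ if and only if the empty set belongs to its Boolean value.

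The proof occupies Sections 2–5. It quotes no theorem about Prikry forcing and no lemma of [14], and it uses no comparison of mice. Section 6, which is not needed for Theorem 1, gives a version with no sharp in the hypothesis and a short proof of Welch's further result that $L[P]$ satisfies GCH.

Several ideas are borrowed. Iterating measures onto prescribed ordinals goes back to Kunen [7]. The genericity of critical sequences goes back to Solovay, Mathias [9], Bukovský [2] and Dehornoy [3]. Lemma 6 refines the finite-exception arguments of [14] and [6]. The open sets of Section 2 are analogues, for many measures, of the extremally disconnected ultrafilter topologies of Sirota and Louveau; see [13].

### Standard tools

We use reflection, the forcing theorem for set-sized complete Boolean algebras, and the facts below. An *iteration* is a linear iteration in which each step uses a normal measure belonging to the current model, and direct limits are taken at limit stages.

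**(F1)** Every iteration of an inner model of ZFC is wellfounded, even if the measures are chosen from outside the model [7, 12]. For the model $W$ above, this also follows from the iterability of $O^k$.

**(F2)** When one measure and its images are iterated, the critical points strictly increase. At a limit stage, the image of the measurable cardinal is the supremum of the earlier critical points [7].

**(F3)** The ultrapower map by a normal measure on $\kappa$ is continuous at every limit ordinal whose cofinality in the model is not $\kappa$.

**(F4)** ($\Sigma^1_1$ boundedness [11].) The order types of the members of a $\Sigma^1_1(x)$ set of wellorders of $\omega$ are bounded below $\omega_1^x$, the least ordinal not recursive in $x$.

## 2. The algebra

Let $\langle U_\mu:\mu\in D\rangle$ assign a normal measure to each member of a class $D$ of measurable cardinals. Fix an ordinal $\theta$ and put $S=[\theta]^{<\omega}$. For $\mu\in D\cap\theta$ and $X\subseteq S$, define
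$$\partial_\mu X=\bigl\{s\in S:\{\xi<\mu:s\cup\{\xi\}\in X\}\in U_\mu\bigr\}.$$
Since $U_\mu$ is an ultrafilter, $\partial_\mu$ preserves complements, finite unions and inclusions.

Call $X$ *open* if $X\subseteq\partial_\mu X$ for all $\mu\in D\cap\theta$. Any union of open sets is open. Let
$$\mathbb B_\theta=\{X\subseteq S:\partial_\mu X=X\text{ for all }\mu\in D\cap\theta\}.$$
This is a Boolean algebra of sets, and its members are open.

**Lemma 2.** *The algebra $\mathbb B_\theta$ is complete. The join of $\mathcal F\subseteq\mathbb B_\theta$ is the eventual value of the increasing sequence*
$$Y_0=\bigcup\mathcal F,\qquad Y_\alpha=Y_0\cup\bigcup\{\partial_\mu Y_\beta:\beta<\alpha,\ \mu\in D\cap\theta\}.$$
*All the sets $Y_\alpha$ and $\partial_\mu Y_\alpha$ are open.*

*Proof.* First, the operators commute. Let $\mu<\nu$, and fix $s$ and $X$. Since $U_\nu$ is $\mu^+$-complete, $U_\nu$-almost every $\zeta$ satisfies
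$$\forall\xi<\mu\ \bigl(s\cup\{\xi,\zeta\}\in X\iff s\cup\{\xi\}\in\partial_\nu X\bigr).$$
For such $\zeta$, we have $s\cup\{\zeta\}\in\partial_\mu X$ iff $s\in\partial_\mu\partial_\nu X$. Hence $\partial_\nu\partial_\mu X=\partial_\mu\partial_\nu X$.

Consequently, if $X$ is open then so is $\partial_\mu X$, because $\partial_\mu X\subseteq\partial_\mu\partial_\nu X=\partial_\nu\partial_\mu X$ for every $\nu$. By induction, all $Y_\alpha$ and $\partial_\mu Y_\alpha$ are open.

The eventual value $Z$ is open and contains every $\partial_\mu Z$, so $Z\in\mathbb B_\theta$. By induction, any member of $\mathbb B_\theta$ containing $Y_0$ contains every $Y_\alpha$. So $Z$ is the join. ∎

The measures are nonprincipal, so $\{s\in S:\xi\in s\}\in\mathbb B_\theta$ for every $\xi<\theta$. Let $\dot c$ be the name for a subset of $\theta$ given by
$$\|\xi\in\dot c\|=\{s\in S:\xi\in s\},$$
and let $\dot P$ name the closure of $\dot c$ in $\theta$.

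## 3. The iteration

In Sections 3 and 4 we assume only the following.

**Setting.** $W$ is an inner model and $\vec U=\langle U_\mu:\mu\in D\rangle$ is a sequence of normal measures of $W$, with $(W,\in,\vec U)\models\mathrm{ZFC}$. The class $D$ is proper, $D\cap D'=\emptyset$, and $C=D'$.

**Lemma 3.** *If $\lambda\in C$ and $\pi$ is the embedding given by an iteration of $W$ of length $i<\lambda$, then $\pi[\lambda]\subseteq\lambda$.*

*Proof.* There are arbitrarily large $\gamma\in(i,\lambda)$ that are inaccessible but not measurable in $W$. Fix one, and put $m=V_\gamma^W$. The images of $m$ form an iteration of $m$, in which the steps with critical point above the image of $\gamma$ are trivial.

Let $g$ be $\mathrm{Col}(\omega,\gamma)$-generic over $V$, and let $x\in W[g]$ be a real coding $m$ and $i$. In $V[g]$, consider the orders on $\omega$ that are isomorphic to the ordinals of the last model of a length $i$ iteration of $m$, with trivial steps allowed.

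This set is $\Sigma^1_1(x)$: one asserts that there is a system of countable structures and maps, starting from $m$ and formed by ultrapowers, trivial steps and direct limits. Wellfoundedness need not be asserted. It follows from (F1), since any such system is the restriction of an iteration of $W$. By (F4),
$$\pi(\gamma)<\omega_1^x<\omega_1^{W[g]}=(\gamma^+)^W<\lambda.\qquad∎$$

Fix a club class $P\subseteq C$. For $\xi\in P\setminus P'$, let $\xi^*$ be the least member of $P'$ above $\xi$.

Define an iteration $\langle W_i,\pi_{ij}\rangle$ of $W_0=W$ through the ordinals, writing $D_i$ and $\vec U^i$ for the images of $D$ and $\vec U$. At stage $i$, let $\delta$ be the largest member of $P'\cup\{0\}$ with $\delta\le i$. Let $\kappa_i$ be the least member of $D_i$ above $\delta$, and take the ultrapower by $U^i_{\kappa_i}$.

**Lemma 4.** *Let $\eta\in P'$.*

(a) *For $j\ge\eta$, the map $\pi_{\eta j}$ is the identity on $V_{\eta+\omega}^{W_\eta}=V_{\eta+\omega}^{W_j}$.*

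(b) *If $\xi\in(P\setminus P')\cap\eta$, then $\pi_{\xi\eta}$ has critical point $\xi$ and sends $\xi$ to $\xi^*$. Every $A\in\operatorname{ran}\pi_{\xi\eta}$ satisfies*
$$\xi\in A\iff A\cap\xi^*\in U^\eta_{\xi^*}.$$

(c) *If $\eta\in P''$, then $D_\eta\cap\eta=\{\xi^*:\xi\in(P\setminus P')\cap\eta\}$.*

*Proof.* Part (a) holds because all critical points from stage $\eta$ on exceed $\eta$.

Let $\delta<\mu$ be consecutive members of $P'\cup\{0\}$. For $\delta\le i\le\mu$, the map $\pi_{\delta i}$ fixes $\delta$, so $\pi_{\delta i}(\kappa_\delta)$ is the least member of $D_i$ above $\delta$. Thus the stages in $[\delta,\mu)$ iterate a single measure. By (F2), $\kappa_i\ge i$ at these stages.

Given $\lambda\in P\cap(\delta,\mu]$, choose $\nu\in D\cap(\delta,\lambda)$. Lemma 3 gives
$$i\le\kappa_i\le\pi_{0i}(\nu)<\lambda\qquad(\delta\le i<\lambda).$$
So $\pi_{\delta\lambda}(\kappa_\delta)=\lambda$ by (F2). Hence every $\xi\in P\cap(\delta,\mu)$ satisfies $\kappa_\xi=\xi$ and $\pi_{\xi\mu}(\xi)=\mu$. Also $D_\mu\cap(\delta,\mu]=\{\mu\}$.

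Together with (a), this proves the first assertion of (b). It also proves (c), because a nonzero ordinal below $\eta$ that lies in no interval $(\delta,\mu]$ is a limit point of $D_\eta$, and so is not in $D_\eta$.

Finally, if $A=\pi_{\xi\eta}(\bar A)$, then normality and elementarity give
$$\xi\in A\iff\bar A\cap\xi\in U^\xi_\xi\iff A\cap\xi^*\in U^\eta_{\xi^*}.\qquad∎$$

**Lemma 5.** *There is a club class $E_P\subseteq P''$ such that $\pi_{0\theta}(\theta)=\theta$ whenever $\theta\in E_P$ and $\operatorname{cf}^W(\theta)\notin D$.*

*Proof.* By Lemma 4(a), for each pair of ordinals $(i,\beta)$ there is at most one $\eta\in P'$ above $i$ with $\pi_{i\eta}(\beta)=\eta$. Let $E_P$ consist of those $\theta\in P''$ that are closed under the partial function $(i,\beta)\mapsto\eta$.

Let $\theta\in E_P$. Since $W_\theta$ is a direct limit, $\theta=\pi_{i\theta}(\beta)$ for some $i<\theta$ and $\beta\le\theta$. Closure rules out $\beta<\theta$, so $\pi_{i\theta}(\theta)=\theta$.

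If $\operatorname{cf}^W(\theta)\notin D$, then $\pi_{0i}$ is continuous at $\theta$, by (F3) and induction. Lemma 3 then gives $\pi_{0i}(\theta)=\theta$. ∎

## 4. The generic filter

Fix $\theta\in P''$, and put
$$N=W_\theta,\qquad\pi=\pi_{0\theta},\qquad c=(P\setminus P')\cap\theta.$$
In this section, the notions of Section 2 are computed in $N$ from $\vec U^\theta$. Say that $\xi\in c$ *measures* a set $A\in N$ if
$$\xi\in A\iff A\cap\xi^*\in U^\theta_{\xi^*}.$$

**Lemma 6.** *Let $h\in N$ be a function on $S\times V_\theta^N$. Every finite $s_0\subseteq c$ is contained in a finite $s\subseteq c$ such that each $\xi\in c\setminus s$ measures $h(s,a)$ for all $a\in V_\xi^N$.*

*Proof.* Choose $\eta\le\theta$ least such that some finite $s$ with $s_0\subseteq s\subseteq c$ satisfies:

(†) Every $\xi\in c\setminus s$ with $\xi\ge\eta$ measures $h(s\cup b,a)$ for all $b\in[\xi]^{<\omega}$ and $a\in V_\xi^N$.

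Such an $\eta$ exists, since (†) is vacuous for $\eta=\theta$. Fix a witness $s$. It suffices to show that $c\cap\eta$ is empty, so suppose it is not.

If $c\cap\eta$ has a largest element $\zeta$, then (†) holds with $\zeta$ and $s\cup\{\zeta\}$ in place of $\eta$ and $s$, because $\zeta$ can be absorbed into $b$. This contradicts minimality.

Otherwise minimality gives $\eta=\sup(c\cap\eta)\in P'$. By Lemma 4(a), the function
$$h'(b,a)=h(s\cup b,a)\cap\eta\qquad(b\in[\eta]^{<\omega},\ a\in V_\eta^N)$$
belongs to $W_\eta$. So $h'\in\operatorname{ran}\pi_{i\eta}$ for some $i<\eta$.

Let $\xi\in c\cap[i,\eta)$, $b\in[\xi]^{<\omega}$ and $a\in V_\xi^N$. The range of $\pi_{\xi\eta}$ contains $h'$, $b$ and $a$, and hence $h'(b,a)$. By Lemma 4, $\xi$ measures $h'(b,a)$. As $\xi^*\le\eta$, it also measures $h(s\cup b,a)$. So (†) holds with $i$ in place of $\eta$, again contradicting minimality. ∎

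Call $X\subseteq S$ *large* if there is a finite $s\subseteq c$ such that $X$ contains every finite $t$ with $s\subseteq t\subseteq c$. The large members of $\mathbb B_\theta$ form a proper filter $G$.

**Lemma 7.** *The filter $G$ is an $N$-generic ultrafilter on $\mathbb B_\theta$, and $\dot P^G=P\cap\theta$. Moreover, for $X\in\mathbb B_\theta\cap\operatorname{ran}\pi$,*
$$X\in G\iff\emptyset\in X.$$

*Proof.* Given a sequence $\langle X_s:s\in S\rangle\in N$ of subsets of $S$, apply Lemma 6 with $h(s,a)=\{\zeta<\theta:s\cup a\cup\{\zeta\}\in X_s\}$. It shows that every finite subset of $c$ extends to a finite $s\subseteq c$ such that
$$s\cup a\cup\{\xi\}\in X_s\iff s\cup a\in\partial_{\xi^*}X_s\qquad(\xi\in c\setminus s,\ a\in[\xi]^{<\omega}).\tag{$*$}$$

*Claim A. If $\mathcal F\in N$ is a family of open sets whose union is large, then some member of $\mathcal F$ is large.*

In $N$, choose $X_s\in\mathcal F$ for each $s\in S$, so that $s\in X_s$ whenever $s\in\bigcup\mathcal F$. Take $s\in\bigcup\mathcal F$ satisfying $(*)$. Given a finite $t\subseteq c\setminus s$, add its points to $s$ in increasing order. By $(*)$ and openness, we stay in $X_s$ at each step. So $X_s$ is large.

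*Claim B. If $X\in N$ is open and $\partial_\mu X$ is large, then $X$ is large.*

Take $s$ that witnesses the largeness of $\partial_\mu X$ and satisfies $(*)$ for the constant sequence $X$. By Lemma 4(c), $\mu$ is the supremum of an $\omega$-block of $c$, so there is $\xi\in c\setminus s$ with $\xi^*=\mu$.

Let $t\subseteq c\setminus s$ be finite with $\xi\in t$. Then $s\cup(t\cap\xi)\in\partial_\mu X$, so $s\cup(t\cap\xi)\cup\{\xi\}\in X$ by $(*)$. Adding the remaining points of $t$ in increasing order, we stay in $X$ as before. So $s\cup\{\xi\}$ witnesses that $X$ is large.

*Genericity.* Suppose $\mathcal F\in N$ is a subset of $\mathbb B_\theta$ whose join is large. In the notation of Lemma 2, let $\alpha$ be least with $Y_\alpha$ large. By Claim B, no $\partial_\mu Y_\beta$ with $\beta<\alpha$ is large. So $Y_0$ is large by Claim A, and $\mathcal F$ meets $G$ by Claim A again. Applied to complementary pairs and to dense sets, this shows that $G$ is an $N$-generic ultrafilter.

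The set $\{s:\xi\in s\}$ is large exactly when $\xi\in c$. So $\dot c^G=c$, whose closure in $\theta$ is $P\cap\theta$.

Finally, let $X\in\mathbb B_\theta\cap\operatorname{ran}\pi$. For $\xi\in c$ and $a\in[\xi]^{<\omega}$, the set $\{\zeta:a\cup\{\zeta\}\in X\}$ lies in $\operatorname{ran}\pi_{\xi\theta}$. By Lemma 4(b),
$$a\cup\{\xi\}\in X\iff a\in\partial_{\xi^*}X\iff a\in X.$$
By induction on size, a finite subset of $c$ is in $X$ iff $\emptyset$ is. ∎

## 5. Proof of Theorem 1

Let $W$ be the model left behind by $O^k$. In $W$, let $D$ be the class of measurable cardinals that are not limits of measurable cardinals. For $\mu\in D$, let $U_\mu$ be the least normal measure on $\mu$ in the canonical wellorder of $W$. Put $\kappa=\min D$.

The class $C=D'$ consists of all limits of measurable cardinals of $W$. It is definable and closed, and it contains $I$. So it is club below every uncountable cardinal. Let $P,Q\subseteq C$ be club classes.

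**The theories.** Fix a formula $\varphi(v_1,\dots,v_n)$. By reflection, choose $\theta\in I\cap E_P\cap E_Q$ such that $\varphi$ is absolute between $(L_\theta[P],\in,P\cap\theta)$ and $(L[P],\in,P)$, and likewise for $Q$. For $\vec\alpha\in\kappa^n$, compute in $W$ the Boolean value
$$X_{\vec\alpha}=\bigl\|(L_\theta[\dot P],\in,\dot P)\models\varphi(\vec\alpha)\bigr\|\in\mathbb B_\theta^W.$$

Let $\pi:W\to N$ and $G$ be obtained from $P$ and $\theta$ as in Section 4. Since $\theta\in I$, we have $\operatorname{cf}^W(\theta)=\theta\notin D$, so $\pi(\theta)=\theta$ by Lemma 5. Also $\pi$ fixes $\vec\alpha$. Thus $\pi(X_{\vec\alpha})$ is the Boolean value of the same statement computed in $N$. The forcing theorem and Lemma 7 give
$$(L[P],\in,P)\models\varphi(\vec\alpha)\iff\pi(X_{\vec\alpha})\in G\iff\emptyset\in\pi(X_{\vec\alpha})\iff\emptyset\in X_{\vec\alpha}.$$
The same holds for $Q$, with the same sets $X_{\vec\alpha}$. We have proved:

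(‡) *For each $\varphi$, the set $\{\vec\alpha\in\kappa^n:(L[P],\in,P)\models\varphi(\vec\alpha)\}$ belongs to $W$ and equals the corresponding set for $Q$.*

The case $n=0$ is elementary equivalence.

**The reals.** List the reals of $L[P]$ in its canonical wellorder, and do the same for $L[Q]$. Apply (‡) to the formulas "there is an $\alpha$th real" and "$k$ belongs to the $\alpha$th real". It follows that the two lists have the same restriction to $\kappa$, and that this restriction belongs to $W$.

Since $\kappa$ is inaccessible in $W$, there is no sequence of $\kappa$ distinct reals in $W$. So both lists have length less than $\kappa$, and they are equal.

**Set forcing.** A set-generic extension has the same $W$, hence the same $C$ and the same structure $(L[C],\in,C)$. The argument above applies in the extension. There too, every club subclass of $C$ yields the theory and the reals of this one structure. ∎

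## 6. Two by-products

The sharp was used to make $C$ unbounded below every uncountable cardinal, and to find $\theta$ with $\operatorname{cf}^W(\theta)\notin D$. The second use can be avoided.

**Theorem 8.** *In the Setting of Section 3, without assuming that $O^k$ exists, any two club classes $P,Q\subseteq C$ satisfy $\mathbb R^{L[P]}=\mathbb R^{L[Q]}$ and $(L[P],\in,P)\equiv(L[Q],\in,Q)$.*

*Proof.* Split $D$ into the members of even index and those of odd index in its increasing enumeration. Each half has $C$ as its class of limit points. Lemma 5 gives four clubs, one for each choice of a half and of $P$ or $Q$.

Choose the reflecting ordinal $\theta$ in all four. At least one half omits $\operatorname{cf}^W(\theta)$. The argument of Section 5, run with that half, proves (‡) for $\kappa=\min D$. The conclusions follow as before. ∎

The next result is due to Welch [14] when $O^k$ exists and $P\subseteq I$. Its proof uses one further classical fact: $L[\vec U]$ satisfies GCH [10].

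**Proposition 9.** *In the Setting of Section 3, if $P\subseteq C$ is a club class, then $L[P]$ satisfies GCH and has the same reals as $L[\vec U]$.*

*Proof.* We may replace $W$ by $L[\vec U]$, keeping $D$ and $C$. The proof of Lemma 5, together with Lemma 3, gives $\pi_{0\theta}[\theta]\subseteq\theta$ for all $\theta\in E_P$. So the direct limit of the whole iteration is the inner model
$$W_\infty=\bigcup_{\eta\in P'}V_\eta^{W_\eta}.$$
It has the form $L[\vec U^\infty]$, satisfies GCH, and has the same reals as $W$.

By Lemma 6 for constant functions, a subset of $\mu$ in $W_\infty$ belongs to $U^\infty_\mu$ iff it contains a tail of $P\cap\mu$. Thus $W_\infty$ is the model constructed from these tail filters, and is a definable inner model of $L[P]$.

Let $\gamma$ be an infinite cardinal of $L[P]$, and let $A\subseteq\gamma$ be in $L[P]$. Take $\theta\in P''$ above $\gamma$ with $A\in L_\theta[P]$, and use the notation of Section 4. Since $A\in N[G]$, there is a sequence $\langle X_\beta:\beta<\gamma\rangle\in N$ of members of $\mathbb B_\theta$ with $A=\{\beta:X_\beta\in G\}$.

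Apply Lemma 6 to a function with $h(s,(\beta,a))=\{\zeta:s\cup a\cup\{\zeta\}\in X_\beta\}$. For the resulting $s$, adding points of $c\setminus\gamma$ in increasing order gives
$$s\cup t\in X_\beta\iff s\cup(t\cap\gamma)\in X_\beta\qquad(\beta<\gamma,\ t\in[c]^{<\omega}).$$
Put $R=\{(\beta,a)\in\gamma\times[\gamma]^{<\omega}:s\cup a\in X_\beta\}$. Then $R\in W_\infty$, and $\beta\in A$ iff $(\beta,R\text{-many }a)$ holds in the following precise sense: there is a finite $a_0\subseteq(P\setminus P')\cap\gamma$ such that $(\beta,a)\in R$ for every finite $a$ with $a_0\subseteq a\subseteq(P\setminus P')\cap\gamma$.

So in $L[P]$, every subset of $\gamma$ is obtained by one fixed operation from a subset of $\gamma\times[\gamma]^{<\omega}$ in $W_\infty$. There are only $(\gamma^+)^{W_\infty}$ of these, so GCH holds in $L[P]$. If $\gamma=\omega$, then $A=\{\beta:(\beta,\emptyset)\in R\}\in W_\infty$, which identifies the reals. ∎
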